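# Critically pinned interfaces in two dimensions that are not in the percolation class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grassberger conjectured that critically pinned interfaces in two-dimensional isotropic media with short range disorder always belong to the class of ordinary percolation. His claim covers the zero-temperature random field Ising model, heterogeneous bootstrap percolation and SWIR epidemics, and was tested on the square lattice. We prove that it fails for all three on another planar lattice with the same point group, although the disorder is uncorrelated and overhangs are allowed. There the pinning problem maps exactly onto directed bond percolation. Critical clusters have no holes and a stretched exponential size distribution. Critical interfaces are rough but not fractal, and the density of the infinite cluster jumps from 0 to 1. The results for clusters extend to quasiperiodic lattices with rotational symmetry of arbitrarily high order.

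---

A domain wall, a wetting front or the edge of an epidemic advances through frozen disorder only if it is driven hard enough. At the threshold it is critically pinned. In three dimensions such an interface can be fractal, as in ordinary percolation (OP), or rough and self-affine, and a tricritical point separates the two cases [1,2]. Here we ask whether the second case can occur in two dimensions. We work at zero temperature, with independent disorder and with rules that single out no direction of growth.

Early simulations found compact or faceted growth at weak disorder [3]. Drossel and Dahmen [4] argued that depinning in the planar random field Ising model (RFIM) is percolative however weak the disorder is. Grassberger [5] supported this with very large simulations of several models on the square lattice, and conjectured that all isotropic planar media with short range correlations give OP. He excluded rules that forbid overhangs, and suggested that faceted growth is never critical. Later numerical work also finds macroscopic overhangs at isotropic depinning [6]. Ref. [7] gives rigorous results on the driven RFIM at weak disorder, but does not determine the nature of the transition.

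Pinning by paths of directed percolation (DP) is known for interfaces with a prescribed growth direction [8], and Tang, Kardar and Dhar traced it to hard directions of the medium [9]. Directed blocking paths also occur in polluted bootstrap percolation [10]. The closest precedent for our mechanism is jamming percolation [11–13], where crossing DP networks produce a discontinuous transition. Those automata start from random configurations and use rules that distinguish neighbors by their direction.

We show that this kind of pinning can arise from plain neighbor counting on an undirected planar lattice with fourfold symmetry. The conjecture is therefore false for lattice models. All proofs are in the Supplemental Material.

We use the model of [2,5]. Each site $x$ has an independent threshold $K_x$. Starting from a wetted seed, $x$ is wetted for good once $K_x$ of its neighbors are wetted. We need only *weak* sites, with $K_x=1$, and *strong* sites, with $K_x=2$. With identically distributed thresholds this is heterogeneous bootstrap percolation. It is also the "minimal model" of [5] with $p_2=1$, that is, a susceptible-weakened-infected-removed (SWIR) epidemic in which a second attack always succeeds.

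To build the lattice $G$, divide the plane into unit squares, called *tiles*. Color a vertex of $\mathbb Z^2$ red if both coordinates are even, and blue if both are odd. A red vertex is a *blunt* corner of the tiles to its northeast and southwest. A blue vertex is a blunt corner of the tiles to its northwest and southeast. All other corners are *sharp*. Each tile has exactly one blunt corner.

Put six sites in each tile: a hub, one site at each sharp corner, and two sites at the blunt corner, one for each side meeting there. Link the five outer sites in a ring, and link each of them to the hub. Every side of a tile now carries two consecutive ring sites. Link them to the two sites facing them in the next tile (Fig. 1).

```
                                 |       |
  R-------+-------R           ---c-------c---
  |       |      *|              | \   / |
  |      *|       |              |  \ /  |
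  +-------B-------+           ---b---o   |
  |       |*      |               \  | \ |
  |*      |       |                \ |  \|
  R-------+-------R                  b---c---
                                     |   |
```

FIG. 1. Left: a unit cell, with blunt corners starred. Right: the sites of its lower left tile. The sites b have degree 4 and the others have degree 5.

The graph $G$ is simple, planar and periodic. It is invariant under the quarter turn about $(1,0)$ and the reflection in the line $x=y$, so it has the full point group of the square.

Let sites of degree 4 and 5 be strong with probabilities $r_4\le r_5$, and put
$$\rho=r_4\,r_5^3 .\tag{1}$$
Let $\rho_c$ be the threshold of directed bond percolation on the square lattice, and $w_n$ the width of its critical clusters of length $n$. Duminil-Copin, Tassion and Teixeira [14] proved that, for some $\epsilon>0$,
$$c\,n^{2/5}\le w_n\le C\,n^{1-\epsilon}.\tag{2}$$
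Throughout, $c$ and $C$ are positive constants that may change from line to line. Series expansions give $\rho_c\approx0.6447$ and $w_n\sim n^\zeta$ with $\zeta\approx0.633$ [15]. These two numbers are not used in the proofs.

Consider first a point seed, by which we mean the tile $[0,1]^2$. Let $R$ be the radius of the final cluster in the norm $\|(x,y)\|=(|x|+|y|)/2$.

**Theorem 1.**

(a) The final cluster is a union of tiles. If it is finite, it has no holes and its perimeter lies between $4R$ and $16R$.

(b) For $\rho\ge\rho_c$ it is almost surely finite. At $\rho=\rho_c$, for all large $n$,
$$e^{-Cn/w_n}\le P(R>n)\le e^{-cn/w_n}.\tag{3}$$

(c) For $\rho<\rho_c$ it is infinite with a probability $\theta>0$, and it is then almost surely the whole lattice. Moreover
$$\theta\le C\exp\left[-c(\rho_c-\rho)^{-\epsilon/2}\right].\tag{4}$$

This differs from OP in every respect listed. There the hull is fractal, $P(R>n)$ decays as $n^{-5/48}$, and both $\theta$ and the density of the infinite cluster vanish with exponent $5/36$ [16]. On $G$, by (2) and (3), all moments of the critical cluster size are finite. The survival probability vanishes faster than any power, while the density jumps.

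For line seeds we use the coordinates $t=(x-y)/2$ and $z=-(x+y)/2$, and make $t$ periodic with an even period $L$. The seed consists of all tiles below the staircase whose corners are the red vertices with $z=0$ and $z=-1$. Let $Z_L$ be the largest height $z$ of the final interface. Let its width $W_L$ be the difference between its largest and smallest heights.

**Theorem 2.** For $\rho>0$ the final interface is almost surely a single curve of length exactly $2L$, with no overhangs and no dry site behind it. For $\rho<\rho_c$ there is $c>0$ with $P(Z_L\le e^{cL})\to0$ as $L\to\infty$. At $\rho=\rho_c$, for all large $L$ and all $\lambda>0$,
$$P(Z_L>\lambda w_L)\le Ce^{-c\lambda},\tag{5}$$
and
$$\lim_{\delta\to0}\ \limsup_{L\to\infty}P(W_L<\delta w_L)=0 .\tag{6}$$

The critical width is thus of exact order $w_L$. It diverges, but with a power smaller than 1, whereas OP has a width of order $L$. If $\zeta$ exists, it is the roughness exponent, and $1-\zeta$ is the stretching exponent in (3). Overhangs can form during growth, but none survives in the pinned state.

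The reason is geometric. Walk along a pinned interface with the wetted phase on the left. Left turns are always possible, but right turns are possible only around blunt corners. The blunt corners are arranged so that the interface can wander around each of four headings, yet can never change its heading clockwise. Each heading carries its own copy of DP.

For identically distributed thresholds with $P(K_x=1)=p_1$ we have $\rho=(1-p_1)^4$. The critical point is therefore $p_{1,c}=1-\rho_c^{1/4}\approx0.104$.

The same behavior occurs in the RFIM on $G$, over a whole interval of disorder strengths. Take unit couplings, an external field $H$, and random fields uniform on $[-\Delta,\Delta]$. For $0<\Delta<1/(2\rho_c)$, the depinning field is exactly
$$H_c=2-(2\rho_c-1)\Delta ,\tag{7}$$
and both theorems apply at and near $H_c$. Since $\rho_c\le2/3$ [17], this covers all $\Delta<3/4$. No spin can flip spontaneously at these fields, so it does not matter whether single spin nucleation is allowed.

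One might hope to save the conjecture by asking for more than fourfold symmetry. No finite order is enough.

**Theorem 3.** For every $N\ge2$ there is a random planar lattice of bounded degree with the following properties. Its law is invariant under translations, rotation by $\pi/N$, and a reflection. On almost every realization, Theorem 1 holds for independent, identically distributed thresholds in $\{1,2\}$, with other constants and with $\rho$ a fixed power of $P(K_x=2)$.

Even a strictly isotropic medium does not suffice if the invading phase is a crystal. Let impurities form a Poisson process in the plane. Let a crystal with lattice $G$ grow from a seed, inheriting its position and orientation. A molecule needs two bonds to attach if an impurity lies within distance $a$ of it, and one bond otherwise. Both the medium and this rule are invariant under all Euclidean motions. If $a$ is less than half the smallest distance between sites, the thresholds are independent and identically distributed. Theorems 1 and 2 then hold for every orientation of the seed.

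Let us also say what is not disproved. Our results do not conflict with the square lattice data of [5]. With thresholds at most 2 that lattice permits no right turns, and with threshold 3 it permits all of them, so it skips the intermediate case found here. We expect OP on $G$ as well when the disorder is unbounded, but have not shown this. We also do not treat a structureless phase invading a medium with continuous rotational symmetry.

In summary, lattice symmetry, short range disorder and the freedom to form overhangs do not force planar depinning into the OP class. Rough, non-fractal critical interfaces exist in all three families of models named in the conjecture, and faceted growth can be critical.

---

# Supplemental Material

## The RFIM

A down spin with $d$ neighbors, $n$ of them up, flips if $2n-d+H+h_x>0$. Suppose that $1+\Delta<H<3-\Delta$, so that $1<H+h_x<3$ for all $x$. Then every site of degree 5 has $K_x=2$. A site of degree 4 has $K_x=1$ if $H+h_x>2$, and $K_x=2$ otherwise. No spin flips when $n=0$.

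Hence $r_5=1$, and $\rho=r_4=(2+\Delta-H)/(2\Delta)$ whenever this lies in $[0,1]$. Setting $\rho=\rho_c$ gives (7).

This value lies inside the assumed range if $2\rho_c\Delta<1$ and $2(1-\rho_c)\Delta<1$. The first condition implies the second, because $\rho_c\ge1/2$. By monotonicity in $H$, point seeds are pinned for all $H\le H_c$ and survive with positive probability for all $H>H_c$.

## Tiles and contours

A *step* is a side of a tile, traversed in a given direction. It is *pinning* if the two sites on that side that belong to the tile on its right are both strong.

**Lemma 1.** If the seed is a union of tiles, so is the final cluster. It is the smallest set $A$ of tiles that contains the seed and satisfies:

(i) every step with $A$ on its left and a tile outside $A$ on its right is pinning;

(ii) no tile outside $A$ borders $A$ along both sides of one of its sharp corners.

*Proof.* Two consecutive wetted ring sites wet the hub, and then the rest of the ring, one site after another.

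Suppose that a set of fully wetted tiles violates (i) or (ii) at a tile $Q$. Then a site of $Q$ on an exposed side is wetted: a weak site in the first case, and the corner site in the second. The other site on that side now has two wetted neighbors, so it is wetted too. Hence all of $Q$ is wetted. The fully wetted tiles of the final state therefore satisfy (i) and (ii).

Conversely, let $A$ contain the seed and satisfy (i) and (ii). By (ii), a site outside $A$ has at most one neighbor in $A$. By (i), it is strong if it has one. So growth never leaves $A$. ∎

Orient the boundary of a set of tiles so that the set lies on the left. Where two of its tiles touch only at a corner, continue by turning right. This splits the boundary into *contours*, which are disjoint simple curves once the corners are slightly rounded.

Give each step a *heading*, according to its direction and to the parity of the lattice line on which it lies:

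| Line | Direction | Heading |
|---|---|---|
| even | east or south | SE |
| odd | east or north | NE |
| even | west or north | NW |
| odd | west or south | SW |

A *run* is a maximal stretch of a contour with constant heading.

**Lemma 2.** Let $A$ be a connected set of tiles that satisfies (ii). If $A$ is a finite set in the plane, its boundary is one contour with at most four runs. If $A$ lies on the cylinder, contains the lower end and is bounded above, its boundary is one contour with constant heading SE.

*Proof.* Follow a contour, and let $\phi\in\mathbb R$ be its direction angle, changing by $\pm\pi/2$ at each turn. The heading has angle $\psi=\phi\pm\pi/4$, where the sign depends only on the line.

Going straight leaves $\psi$ unchanged. A left turn raises $\phi$ by $\pi/2$, so it cannot lower $\psi$. By (ii), a right turn goes around a blunt corner. It is therefore east to south or west to north at a red vertex, or north to east or south to west at a blue vertex. The table shows that these four turns leave $\psi$ unchanged. Thus $\psi$ never decreases, and its jumps are multiples of $\pi/2$.

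Around a closed contour, the total change of $\psi$ equals that of $\phi$. It is $2\pi$ for an outer boundary, $-2\pi$ for the boundary of a hole, and $0$ for a contour that winds around the cylinder. So holes are impossible, and an outer boundary has at most four runs. A winding contour has constant heading. It must be SE, because the contour returns to the same $z$ while $t$ increases by $L$. ∎

A run stays on lines of one parity, so it passes straight through uncolored vertices. A run with heading SE therefore consists of *bonds*, apart from at most one step at each end. A bond is a pair of steps from a red vertex to the next red vertex to its east or south. A run of $\ell$ steps contains at least $\ell/2-1$ bonds.

In the coordinates $(t,z)$, the red vertices are the integer points with $t+z$ even, and bonds lead from $(t,z)$ to $(t+1,z\pm1)$. This is the usual DP lattice, with $t$ as time. The other three headings are obtained by quarter turns. A *directed path* is a path of bonds of one heading. A bond or a path is pinning if all its steps are.

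**Lemma 3.** The bonds of a given heading are pinning independently, each with probability $\rho$.

*Proof.* Consider heading SE. A bond has two different tiles on its right. One of them is blunt at an end of the bond, and contributes sites of degrees 4 and 5. The other is sharp at the other end, and contributes two sites of degree 5. This gives (1).

A tile lies on the right of an SE step only along its top side or its east side. If both sides are SE steps, its northeast corner is red and hence blunt. These two sides then have no site in common. So different bonds depend on disjoint sets of sites. ∎

Different headings do share sites. However, all events that we combine below are monotone in the independent thresholds. The Harris inequality therefore applies: events that are all increasing, or all decreasing, are positively correlated.

Now take a doubly infinite directed path with heading SE in the strip $a\le z\le b$, where $1<a<b$. Take also one path of each other heading, in the correspondingly rotated strips. Let $D$ be the set of tiles on the left of all four paths. We call $D$ an *enclosure*. It lies in the ball of radius $b$, and contains every tile that meets the open ball of radius $a$.

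**Lemma 4.** No tile outside an enclosure $D$ borders $D$ along both sides of one of its sharp corners. If all boundary steps of $D$ are pinning, a seed in $D$ never grows out of $D$.

*Proof.* A tile outside $D$ lies on the right of one of the four paths, and every side that it shares with $D$ is a step of that path. Two such sides with a common corner form a right turn at constant heading. That corner is blunt. The second claim follows from Lemma 1. ∎

## Critical estimates for directed percolation

Consider a box of width $w$ in $z$ and duration $n$ in $t$, with its corner at a vertex of the DP lattice. Let $V(w,n)$ be the probability that a pinning path in the box joins its initial and final times. We call this a *lengthwise* crossing. Let $U(w,n)$ be the probability of a *sideways* crossing, from its lower to its upper edge. Downward crossings are symmetric.

We use two published results.

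* For $\rho<\rho_c$, a given vertex starts a pinning path of $n$ bonds with probability at most $e^{-cn}$, where $c=c(\rho)>0$ [18].
* At $\rho=\rho_c$ there are integers $w_n$ obeying (2), and a constant $c_0>0$, such that for all large $n$
$$V(w_n,3n),\ U(3w_n,n)\ge c_0,\qquad V(3w_n,n),\ U(w_n,3n)\le1-c_0 .\tag{S1}$$
This is the box-crossing property of [14] (Theorem 1.3 there, with the width bounds of Theorem 1.2).

Placing a box correctly on the lattice may require a shift by one unit. The margins below allow for this.

**Lemma 5.** There are constants $\Lambda\ge1$ and $C$ such that, for large $m$, $m'$ and $n$,
$$w_{m'}\le\Lambda w_m\ \text{ if } m'\le3m,\qquad\qquad \sum_{2^k\le n}\frac{2^k}{w_{2^k}}\le C\frac n{w_n}.\tag{S2}$$

*Proof.* A box of width $3w_{m'}$ and duration $m'$ contains at least $\lfloor3w_{m'}/(w_m+2)\rfloor$ disjoint strips of width $w_m$. These are crossed lengthwise independently, each with probability at least $c_0$. Since $V(3w_{m'},m')\le1-c_0$, the number of strips is bounded. This proves the first claim. It follows that $w_m$ and $w_{m'}$ are comparable whenever $m$ and $m'$ are.

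For the second claim we use a right edge argument in the manner of [14,18]. Let $X_n$ be the largest $z$ reached at time $n$ by pinning paths that start at time $0$ with $z\le0$. Write $w=w_n$. We need three estimates.

First, $X_n\ge k(w+2)$ requires sideways crossings of $k$ disjoint strips of width $w$. This has probability at most $(1-c_0)^k$, so $E X_n^+\le Cw$.

Second, suppose that during the times $[0,n]$ the strips $[-w,0]$ and $[w,2w]$ are crossed lengthwise, and $[-w,2w]$ is crossed upward. These paths meet, and so $X_n\ge w/2$. The probability is at least $c_0^3$.

Third, suppose that during these times $[-2w,w]$ is not crossed lengthwise, and neither $[-2w,-w]$ nor $[0,w]$ is crossed upward. Then $X_n\le-w/2$. This too has probability at least $c_0^3$.

The first two estimates show that $EX_n^+$ is comparable to $w_n$. Restarting at time $n$ from all vertices with $z\le X_n$ gives $X_{2n}\le X_n+X_n'$, where $X'_n$ is an independent copy of $X_n$. On the event that $X_n\ge w/2$ and $X'_n\le -w/2$, we have $(X_n+X_n')^+\le X_n^+-w/2$. Therefore
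$$EX_{2n}^+\le2EX_n^+-c_0^6\,w/2\le(2-c)\,EX_n^+ .$$
So $2^k/EX^+_{2^k}$ eventually grows at least geometrically. The sum in (S2) is thus bounded by a constant times its last term. ∎

## Point seed clusters

*Proof of Theorem 1(a).* By Lemmas 1 and 2, a finite cluster has a single contour, with at most four runs. Every step changes $t$ and $z$ by $\pm1/2$. The cluster contains the origin and a point of norm $R$, so its contour has at least $4R$ steps. Along a run one of the two coordinates is strictly monotone, so a run has at most $4R$ steps. ∎

The longest run has at least $R$ steps. We record the consequence:

$(*)$ If $R<\infty$, the ball of radius $R$ contains a pinning path of at least $R/2-1$ bonds.

*The upper bound in (3).* Let $\rho\ge\rho_c$. The region $n/2\le z\le n$, $|t|\le 3n/2+1$ contains at least $cn/w_n$ disjoint boxes of width $w_n$ and duration $3n$. By (S1) and independence, at least one is crossed lengthwise, except with probability $(1-c_0)^{cn/w_n}$. The same holds for the other three headings.

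Suppose that all four crossings exist. Extend each to a doubly infinite directed path in its strip. The resulting enclosure contains the seed and lies in the ball of radius $n$. Its boundary uses only the original crossings, so it is pinning. By Lemma 4, $R\le n$. Hence
$$P(R>n)\le4(1-c_0)^{cn/w_n}.\tag{S3}$$
By (2) this tends to zero, so the cluster is almost surely finite.

*The lower bound in (3).* Each tile $[i,i+1]\times[0,1]$ has its blunt corner on its left side. Let $F$ be the event that the sites of degree 4 are weak in these tiles for $1\le i\le8$. On $F$ these tiles are wetted in turn, so $R\ge4$. Also $P(F)>0$, since $r_4\le\rho^{1/4}<1$.

For $k\ge0$, let $F_k$ be the event that the ball of radius $2^{k+3}$ contains no pinning path of $2^k$ bonds, with any heading. If $4\le R\le n$, choose $k$ with $2^k\le R/2-1<2^{k+1}$. Then $2^k\le n$ and $R\le2^{k+3}$, so $(*)$ shows that $F_k$ fails. All these events are decreasing, and the Harris inequality gives
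$$P(R>n)\ge P(F)\prod_{2^k\le n}P(F_k).\tag{S4}$$
Each factor is positive, because $\rho<1$.

Now let $\rho=\rho_c$ and let $k$ be large. Put $m=2^{k-2}$ and $w=w_m$. A path of $2^k$ bonds in the ball lasts through one of a bounded number of time windows $[im,(i+1)m+1]$. At the start of that window it lies in one of $O(m/w)$ strips $[jw,(j+1)w]$.

During the window, the path either stays in $[(j-1)w,(j+2)w]$ or crosses one of the two neighboring strips sideways. So $F_k$ occurs if $O(m/w)$ specified crossings are all absent. By (S1), each is absent with probability at least $c_0$. Therefore $P(F_k)\ge c_0^{Cm/w}$. Inserting this in (S4) and using Lemma 5 completes the proof of (b). ∎

*Proof of Theorem 1(c).* For $\rho<\rho_c$, exponential decay gives $1-P(F_k)\le C4^ke^{-c2^k}$. The product in (S4) then has a positive limit, so $\theta>0$.

Next we show that an infinite cluster is the whole lattice. Fix a large $n$ and a deterministic enclosure $D$ with $a=2n$ and $b=2n+2$. Run the growth with all tiles outside $D$ forbidden, and call the result $A'$. It is a finite connected part of the true cluster.

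The set $A'$ satisfies (ii): at tiles in $D$ by the proof of Lemma 1, and at tiles outside $D$ by Lemma 4. So it has one contour, with at most four runs. Every step of this contour whose right tile lies in $D$ is pinning.

Suppose that the true cluster is infinite but misses a tile in the ball of radius $n$. Then $A'$ must border the complement of $D$, since otherwise it would be the true cluster. Its contour thus has a point of norm at least $2n$, and also a point of norm at most $n$.

Follow the contour from the latter point until it first reaches norm $2n$. This arc has at least $2n$ steps, all pinning, and it splits into at most five pieces of constant heading. Hence the ball of radius $2n$ contains a pinning path of at least $n/5-1$ bonds. This has probability at most $Cn^2e^{-cn}$, which tends to zero as $n\to\infty$. So almost surely an infinite cluster misses no tile.

Finally let $\eta=\rho_c-\rho$ be small. A box of width $w_n$ and duration $3n$ has at most $Cn^2$ bonds. By the monotone coupling, its crossing probabilities at $\rho$ and at $\rho_c$ differ by at most $Cn^2\eta$.

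Take $n=\lfloor c\eta^{-1/2}\rfloor$, with $c$ so small that this difference is at most $c_0/2$. Then (S3) holds at $\rho$ with $c_0/2$ in place of $c_0$. Since $\theta\le P(R>n)$ and $n/w_n\ge cn^\epsilon$, we obtain (4). Enlarging $C$ covers the remaining values of $\eta$. ∎

## Line seeds

*Proof of Theorem 2.* A *loop* is a closed directed path with heading SE that winds once around the cylinder. It has $L$ bonds and is a graph over $t$.

The tiles below a pinning loop satisfy (i), and they satisfy (ii) as in Lemma 4. So a pinning loop above the seed stops the growth. For $\rho>0$ such a loop exists almost surely. By Lemmas 1 and 2, the final interface is then itself a pinning loop. It is therefore exactly the lowest pinning loop that lies weakly above the seed. This proves the first statement.

For $\rho<\rho_c$, a given vertex lies on a pinning loop with probability at most $Ce^{-c'L}$. A union bound over the vertices with $t=0$ and $-1\le z\le e^{c'L/2}$ proves the second statement.

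Now let $\rho=\rho_c$. Put $m=\lfloor L/12\rfloor$ and $w=w_m$. Choose eight even times $t_i$ around the cylinder, with all gaps between $m+1$ and $2m-1$. In the band $0\le z\le w$, require for each $i$:

* a lengthwise crossing $\gamma_i$ during $[t_i,t_i+3m]$;
* an upward and a downward crossing during $[t_i,t_i+m+1]$.

By (S1), all of these exist with probability at least $c_0^{24}$.

Both $\gamma_{i-1}$ and $\gamma_i$ last throughout $[t_i,t_i+m+1]$. Either they meet during that time, or one stays above the other. In the second case one of the two sideways crossings leads from $\gamma_{i-1}$ to $\gamma_i$. In both cases we can pass from $\gamma_{i-1}$ to $\gamma_i$ within this time interval.

Repeating this around the cylinder gives an infinite pinning path in a finite band. It contains a cycle without repeated vertices. This cycle is a simple closed curve along which $t$ increases, so it winds exactly once.

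Each band of this width thus contains a pinning loop with probability at least $c_0^{24}$. Disjoint bands are independent, and $w\le\Lambda w_L$. This proves (5).

For (6), fix $j\ge1$ and let $L$ be large. Put $m=\lceil L/3^j\rceil$ and $w=w_m$. By (S2), $w\ge\Lambda^{-j}w_L$.

If $W_L<\Lambda^{-j}w_L$ and $Z_L\le jw_L$, the interface lies in one of at most $j\Lambda^j+2$ bands $[iw,(i+3)w]$. It then crosses lengthwise at least $3^j/2$ disjoint boxes of width $3w$ and duration $m$ in that band. By (S1) and (5),
$$P(W_L<\Lambda^{-j}w_L)\le Ce^{-cj}+(j\Lambda^j+2)(1-c_0)^{3^j/2}.$$
The right side tends to zero as $j\to\infty$. ∎

## Lattices with higher symmetry

*Proof of Theorem 3.* We use a multigrid [19]. Put $\alpha=\pi/(4N)$. For $j=0,\dots,N-1$, draw two families of parallel lines with unit spacing, in the directions $\pi j/N\pm\alpha$. Call these two families the $j$th *network*. Give all $2N$ families independent uniform offsets. Almost surely no three lines meet in a point.

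The tiles are the convex cells of this arrangement. They have bounded diameter and a bounded number of sides. Where two lines of the same network cross, declare the two obtuse corners blunt. All other corners are sharp.

A bond is a segment between consecutive crossings within one network. The other networks cut it into at most $M=M(N)$ sides. Distribute $2M$ links over these sides, at least two on each, choosing uniformly among the possibilities and independently for different bonds.

In each tile, place one ring site at the end of each link. At every sharp corner, merge the two ring sites nearest to the corner. Join the ring sites in a cycle, and join each to a hub. The resulting lattice is planar and has bounded degree, and its law has the stated symmetries.

Call a step pinning if all sites of its right tile on that side are strong. Every side carries at least two consecutive ring sites, and a site lies on two sides only at a sharp corner. So Lemma 1 holds with the same proof.

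Define the heading $\psi$ of a step as the multiple of $\pi/N$ nearest to its direction angle $\phi$. This is a nondecreasing function of $\phi$, so left turns cannot lower it. A right turn keeps $\psi$ fixed exactly when it goes from $\psi+\alpha$ to $\psi-\alpha$, that is, exactly when it goes around a blunt corner. Hence the planar part of Lemma 2 holds, with at most $2N$ runs.

The bonds of one heading form an affine image of the DP lattice. Two different steps depend on a common site only if they form a right turn around a sharp corner, and then their headings differ. So Lemma 3 holds with $\rho=P(K_x=2)^{2M}$. Lemma 4 holds for enclosures formed by $2N$ paths, one for each heading.

The proof of Theorem 1 uses only these lemmas, the DP estimates and the event $F$. It therefore carries over with the following changes:

* The seed is the tile containing the origin.
* The norm is the one whose unit ball is the regular $2N$-gon with sides parallel to the headings.
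* Lengths of contours are Euclidean. The statement $(*)$ then gives a pinning path of at least $cR-2$ bonds, and the radius in $F_k$ becomes $C2^k$.
* The event $F$ requires all sites in a sufficiently large fixed ball to be weak.

These changes affect only the constants. ∎
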